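\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mp}{\mathcal M^+(\R_{\geq})}
\newcommand{\Oh}{\mathcal O}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}

\newenvironment{proofof}[1]
{\par\smallskip\noindent\textbf{Proof of #1.}\ }
{\nobreak\hfill$\square$\par\smallskip}

\begin{document}

\title[An elementary proof of the convergence rate of EBT]{An elementary proof of the convergence rate of the Escalator Boxcar Train in the bounded Lipschitz distance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Escalator Boxcar Train (EBT) approximates a structured population by finitely many moving point masses. Using semiflows on metric spaces, Gwiazda, Jab{\l}o\'nski, Marciniak-Czochra and Ulikowska proved that its original and simplified versions converge with order one in the flat metric. We give a short proof of this result from the definition of a weak solution, one explicit test function and Gronwall's inequality. It needs no stability theory for the partial differential equation and no estimate of the singular quotient which locates the original boundary cohort. The initial error enters with a factor $e^{Ct}$. An example shows that this factor, which is missing from the original statement, cannot be omitted. We also prove well-posedness of both schemes, with an explicit bound on the time step for the original one.
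\end{abstract}

\maketitle

\section{Introduction}

A population whose members differ in size or age is commonly modelled by a transport equation, with births entering through a nonlocal boundary condition. Placing the state at birth at $x_b=0$, which is only a translation, we consider
\begin{equation}\label{eq1}
\begin{aligned}
\partial_t\mu_t+\partial_x\big(b(t,\mu_t)\mu_t\big)+c(t,\mu_t)\mu_t&=0,\\
b(t,\mu_t)(0)\,D_\lambda\mu_t(0^+)&=\int_0^{\infty}\beta(t,\mu_t)(x)\,d\mu_t(x).
\end{aligned}
\end{equation}
Here $\mu_t$ is a finite nonnegative measure, $D_\lambda\mu_t$ is its Lebesgue density, and $b,c,\beta$ are the rates of growth, death and birth. Well-posedness in the flat (bounded Lipschitz) metric was established in \cite{GLMC,CCGU}.

The Escalator Boxcar Train of de Roos \cite{Roos} moves point masses along characteristics and collects the newborns in a boundary cohort, which is replaced after each time step. Br\"annstr\"om, Carlsson and Simpson \cite{BCS} introduced a simplified boundary cohort and proved convergence of both versions by compactness. The rate was found by Gwiazda, Jab{\l}o\'nski, Marciniak-Czochra and Ulikowska \cite[Theorem 4.3]{GJMU}. Their method was later applied to the simplified scheme for control problems \cite{CGR} and for a two-sex model \cite{CGKM}. For a textbook account of particle methods see \cite[Chapter 4]{DGMS}.

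The proof in \cite{GJMU} has four ingredients. The first is the Lipschitz semiflow constructed in \cite{CCGU}. The second is an error formula of the type of \cite[Theorem 2.9]{Bressan}, which requires the numerical solution to be Lipschitz in time. The third is a decomposition of the exact solution, restarted from the numerical one, into atoms and a density, followed by a comparison cohort by cohort. The fourth concerns the original boundary cohort, whose position is a quotient $\pi^B/m^B$ with a denominator starting from zero. This quotient is controlled by a lower bound on $m^B$ and a Riccati inequality.

In this paper we prove the convergence rate for both schemes without these ingredients, relying on two observations. First, an error of order $\Delta t^2$ per step is harmless. Hence, on one step, it suffices to use the test function $\psi(x+\int_s^t v(r,x)\,dr)$, where $v$ is a local average of $b$. It gives stability and consistency in the same computation, and no flow or dual problem has to be solved. Second, moving the boundary cohort to the origin costs at most its mass times its position. In the original scheme this product is $\pi^B$, whose equation shows at once that it is of order $\Delta t^2$.

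Two of the underlying ideas are known. Our test function is a one-step approximation to a solution of the backward transport equation, so the argument is a short form of the classical duality method, used for \eqref{eq1} in \cite{GLMC,CCGU}. Differentiating a test function along the cohorts is the residual computation of \cite{BCS}.

Sections \ref{Notation} and \ref{Algorithms} describe the setting and the schemes, and Section \ref{Convergence} contains the whole convergence proof. The estimate printed in \cite{GJMU} needs one correction, explained in Remark \ref{rem_form}. The examples in Section \ref{Tests} show that the correction is necessary and that the order is optimal. To make the paper self-contained, we prove in Section \ref{Proofs} that the schemes have unique nonnegative solutions.

\section{Notation}\label{Notation}

We denote by $\Mp$ the set of finite nonnegative Radon measures on $\R_{\geq}=[0,\infty)$. We write $\pair f\mu=\int f\,d\mu$, and $\|f\|=\max\{\sup|f|,\mathrm{Lip}(f)\}$ for the norm of $W^{1,\infty}(\R_\geq)$.

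\begin{definition}
The flat distance between $\mu,\nu\in\Mp$ is
$$
\rho_F(\mu,\nu)=\sup\big\{\pair{\psi}{\mu-\nu}:\ \psi\in C^1(\R_\geq),\ \|\psi\|\leq1\big\}.
$$
\end{definition}

For $f\in W^{1,\infty}(\R_\geq)$, the average $f_h(x)=\frac1h\int_x^{x+h}f(y)\,dy$ satisfies
\begin{equation}\label{average}
f_h\in C^1(\R_\geq),\qquad \|f_h\|\leq\|f\|,\qquad |f_h-f|\leq h\|f\|.
\end{equation}
Letting $h\to0$ we see that
\begin{equation}\label{dual}
|\pair{f}{\mu-\nu}|\leq\|f\|\,\rho_F(\mu,\nu).
\end{equation}

Throughout, $b,c,\beta:[0,T]\times\Mp\to W^{1,\infty}(\R_\geq)$ are continuous maps whose values are nonnegative functions, and for $f\in\{b,c,\beta\}$
\begin{equation}\label{assumptions}
\|f(t,\mu)\|\leq L,\qquad \|f(t,\mu)-f(t,\nu)\|\leq L\,\rho_F(\mu,\nu).
\end{equation}
These are the hypotheses of \cite{GJMU}, without H\"older continuity in time and strict positivity of $b$.

\begin{definition}\label{def_solution}
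A solution of \eqref{eq1} is a $\rho_F$-continuous curve $\mu:[0,T]\to\Mp$ such that, for all $0\leq\tau<t\leq T$ and $\phi\in(C^1\cap W^{1,\infty})([\tau,t]\times\R_\geq)$,
\begin{multline}\label{weak}
\pair{\phi(t,\cdot)}{\mu_t}-\pair{\phi(\tau,\cdot)}{\mu_\tau}\\
=\int_\tau^t\big\langle\partial_s\phi+b(s,\mu_s)\partial_x\phi-c(s,\mu_s)\phi+\phi(s,0)\beta(s,\mu_s),\,\mu_s\big\rangle\,ds.
\end{multline}
\end{definition}

This is the usual weak solution \cite{GLMC,CCGU}. It is often defined with narrow continuity and with $[\tau,t]=[0,T]$ only. Narrow continuity is equivalent to $\rho_F$-continuity, and the identity on a subinterval follows by cutting off $\phi$ in time.

\section{Presentation of the algorithms}\label{Algorithms}

Fix times $0=t_0<\dots<t_K=T$ and let $\Delta t=\max_k(t_{k+1}-t_k)$. The initial measure $\mu_o$ is replaced by a sum $\mu_o^n$ of $n$ nonnegative point masses, called cohorts. At each time $t_k$, $0\le k<K$, all existing cohorts become internal, keeping their masses and positions, and an empty boundary cohort is created at the origin. On the step $[t_k,t_{k+1}]$ the new cohort has index $B$ and the internal ones have indices $B+1,\dots,J$. The numerical solution and its total birth rate are
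$$
\mu^n_t=\sum_{i=B}^Jm^i(t)\,\delta_{x^i(t)},\qquad R(t)=\pair{\beta(t,\mu^n_t)}{\mu^n_t}.
$$
In both schemes the internal cohorts obey
\begin{equation}\label{internal}
\dot x^i=b(t,\mu^n_t)(x^i),\qquad \dot m^i=-c(t,\mu^n_t)(x^i)\,m^i,\qquad i>B.
\end{equation}
The coefficients are defined only on $\Mp$. Accordingly, an \emph{output} of a scheme is a curve $\mu^n$ given on each step by a solution of its equations with all $x^i,m^i\geq0$.

\subsection{The original Escalator Boxcar Train (EBT)}
This scheme is defined when $b(t,\mu)$ and $c(t,\mu)$ have right derivatives at $x=0$. Let $b_0,c_0$ be the values, and $b_1,c_1$ the right derivatives, of $b(t,\mu^n_t)$ and $c(t,\mu^n_t)$ at $0$. By our assumptions, these four numbers are bounded by $L$ in modulus, continuous in $(t,\mu^n_t)$ and Lipschitz in $\mu^n_t$. The boundary cohort is given by
\begin{equation}\label{EBT}
\left\{
\begin{aligned}
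\dot m^B&=-c_0m^B-c_1\pi^B+R,& m^B(t_k)&=0,\\
\dot\pi^B&=b_0m^B+(b_1-c_0)\pi^B,\qquad& \pi^B(t_k)&=0,
\end{aligned}
\right.
\end{equation}
with $x^B=\pi^B/m^B$ if $m^B>0$, and $x^B=0$ otherwise.

\begin{theorem}\label{exist_EBT}
If $3L\Delta t\leq1$, the scheme \eqref{internal}, \eqref{EBT} has exactly one output on $[0,T]$.
\end{theorem}

\subsection{The simplified Escalator Boxcar Train (sEBT)}
In the version of \cite{BCS} the boundary cohort follows a characteristic:
\begin{equation}\label{sEBT}
\left\{
\begin{aligned}
\dot m^B&=-c(t,\mu^n_t)(x^B)\,m^B+R,\qquad& m^B(t_k)&=0,\\
\dot x^B&=b(t,\mu^n_t)(x^B),& x^B(t_k)&=0.
\end{aligned}
\right.
\end{equation}

\begin{theorem}\label{exist_sEBT}
For every $\Delta t$, the scheme \eqref{internal}, \eqref{sEBT} has exactly one output on $[0,T]$.
\end{theorem}

Every output of either scheme is $\rho_F$-continuous in time, because the masses are continuous and a position can be discontinuous only where its mass vanishes.

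\section{Convergence of the algorithms}\label{Convergence}

Let $\mu$ be a solution of \eqref{eq1} starting from $\mu_o$, and let $\mu^n$ be an output of EBT or sEBT starting from $\mu^n_o$. No restriction on $\Delta t$ is imposed in this section. Let $M$ bound the total masses of $\mu_o$ and $\mu_o^n$. The letter $C$ denotes constants depending only on $L$, $T$ and $M$, and $\Oh(a)$ denotes a quantity of modulus at most $Ca$.

\begin{lemma}\label{boundary}
The total masses of $\mu_t$ and $\mu^n_t$ are at most $C$. For $t\in[t_k,t_{k+1}]$ and $h=t-t_k$,
\begin{equation}\label{boundary_est}
m^B(t)=\int_{t_k}^tR(s)\,ds+\Oh(h^2)=\Oh(h),\qquad m^B(t)\,x^B(t)=\Oh(h^2).
\end{equation}
\end{lemma}

\begin{proofof}{Lemma \ref{boundary}}
Taking $\phi=1$ in \eqref{weak} and using Gronwall's inequality, we get $\pair1{\mu_t}\leq Me^{Lt}$. Let $P=\pair1{\mu^n_t}$, and put $\pi^B=0$ in the case of sEBT. In both schemes
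$$
\dot P\leq LP+L|\pi^B|,\qquad |\dot\pi^B|\leq Lm^B+2L|\pi^B|,\qquad |\dot m^B-R|\leq Lm^B+L|\pi^B|.
$$
Since $m^B\leq P$, and starting a new step does not increase $P+|\pi^B|$, the first two inequalities give $P+|\pi^B|\leq Me^{3Lt}$. So $R$, $\dot m^B$ and $\dot\pi^B$ are $\Oh(1)$, and therefore $m^B$ and $\pi^B$ are $\Oh(h)$ on $[t_k,t]$. Integrating the last two inequalities now yields $\pi^B(t)=\Oh(h^2)$ and the formula for $m^B(t)$. Finally, $m^Bx^B\leq|\pi^B|$ for EBT, while $x^B\leq Lh$ for sEBT.
\end{proofof}

\begin{theorem}\label{main}
Let $e_x=\rho_F(\mu_o,\mu_o^n)$. For both EBT and sEBT there is a constant $C$, depending only on $L$, $T$ and $M$, such that
\begin{equation}\label{rate}
\rho_F(\mu_t,\mu^n_t)\leq e^{Ct}e_x+(e^{Ct}-1)\,\Delta t\qquad\text{for all }t\in[0,T].
\end{equation}
\end{theorem}

\begin{remark}\label{rem_form}
In \cite[Theorem 4.3]{GJMU} the bound is printed as $e_x+C\Delta t$. With $C$ independent of $\Delta t$, this is false in general; see Subsection \ref{test1}. The argument given there yields the bound $Ct\Delta t$ for the distance to the solution starting from $\mu_o^n$, which is the case $e_x=0$ of \eqref{rate}. Passing to $\mu_o$ then multiplies $e_x$ by the Lipschitz constant of the semiflow, and the later statement in \cite{CGR} does have the form $C(e_x+\Delta t)$. If $e_x\leq A\Delta t$, then \eqref{rate} gives the printed form itself, with the constant $(1+A)(e^{CT}-1)$.
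\end{remark}

\begin{proofof}{Theorem \ref{main}}
Put $E(s)=\rho_F(\mu_s,\mu^n_s)+\Delta t$. This function is continuous, and \eqref{rate} says that $E(t)\leq e^{Ct}E(0)$. Fix $t\in(t_k,t_{k+1}]$ and $\psi\in C^1(\R_\geq)$ with $\|\psi\|\leq1$. Let $h=t-t_k$, so that $h\leq E(s)$ for all $s$. Below, $s\in[t_k,t]$, and $b,c,\beta$ without arguments are evaluated at $(s,\mu_s)$. By \eqref{assumptions}, evaluating them at $(s,\mu^n_s)$ instead changes them by $\Oh(E(s))$.

\smallskip\noindent\textbf{Step 1: The test function.} Define
$$
v(s,x)=\frac1h\int_x^{x+h}b(s,\mu_s)(y)\,dy,\qquad Y(s,x)=x+\int_s^tv(r,x)\,dr,\qquad\phi=\psi\circ Y.
$$
The functions $v$ and $\partial_xv$ are continuous, so $Y$ is of class $C^1$. By \eqref{average},
$$
0\leq Y-x\leq Lh,\qquad|\partial_xY-1|\leq Lh,\qquad|\partial_sY+b|\leq Lh.
$$
Hence $\phi$ is admissible in \eqref{weak}, $\phi(t,\cdot)=\psi$, and the chain rule gives
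\begin{equation}\label{phi}
\|\phi(s,\cdot)\|\leq1+Lh,\qquad\phi=\psi+\Oh(h),\qquad\partial_s\phi+b\,\partial_x\phi=\Oh(h).
\end{equation}
Let $g_s=\psi(0)\beta-c\psi$, so that $\|g_s\|\leq3L$. By \eqref{phi} and the bound on the mass, \eqref{weak} becomes
\begin{equation}\label{exact}
\pair\psi{\mu_t}=\pair{\phi(t_k,\cdot)}{\mu_{t_k}}+\int_{t_k}^t\Big(\pair{g_s}{\mu_s}+\Oh(h)\Big)ds.
\end{equation}

\smallskip\noindent\textbf{Step 2: The same identity for the scheme.} For the internal cohorts, \eqref{internal} and \eqref{phi} give
\begin{align*}
\frac d{ds}\sum_{i>B}m^i\phi(s,x^i)&=\sum_{i>B}m^i\big[\partial_s\phi+b(s,\mu^n_s)\partial_x\phi-c(s,\mu^n_s)\phi\big](s,x^i)\\
&=-\pair{c\psi}{\mu^n_s}+\Oh(E(s)).
\end{align*}
Here we used that the total mass is bounded and that the missing cohort has mass $m^B=\Oh(h)$. For the boundary cohort, $|\psi(x^B)-\psi(0)|\leq x^B$ and \eqref{boundary_est} give
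$$
m^B(t)\psi(x^B(t))=\psi(0)m^B(t)+\Oh(h^2)=\int_{t_k}^t\Big(\pair{\psi(0)\beta}{\mu^n_s}+\Oh(E(s))\Big)ds.
$$
We integrate the first formula over $[t_k,t]$ and add the second. Since $m^B(t_k)=0$, the result is
\begin{equation}\label{numerical}
\pair\psi{\mu^n_t}=\pair{\phi(t_k,\cdot)}{\mu^n_{t_k}}+\int_{t_k}^t\Big(\pair{g_s}{\mu^n_s}+\Oh(E(s))\Big)ds.
\end{equation}

\smallskip\noindent\textbf{Step 3: Gronwall's inequality.} Subtract \eqref{numerical} from \eqref{exact} and apply \eqref{dual} to $\phi(t_k,\cdot)$ and to $g_s$. Taking the supremum over $\psi$ and adding $\Delta t$, we obtain
$$
E(t)\leq\big(1+L(t-t_k)\big)E(t_k)+C\int_{t_k}^tE(s)\,ds,\qquad t\in[t_k,t_{k+1}].
$$
Thus $E(t)\leq e^{(L+C)(t-t_k)}E(t_k)$ on each step, and by induction $E(t)\leq e^{(L+C)t}E(0)$ on $[0,T]$.
\end{proofof}

\begin{remark}
The boundary equations were used only through Lemma \ref{boundary} and the continuity of $\mu^n$. Any other rule for the boundary cohort with these properties also satisfies \eqref{rate}.
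\end{remark}

\section{Test cases}\label{Tests}

The following examples have $T=1$ and apply to both schemes.

\subsection{Test Case 1}\label{test1}
The initial error can grow exponentially. Let $b(x)=1+\min\{x,6\}$, $c=\beta=0$, $\mu_o=\delta_1$ and $\mu^n_o=\delta_{1+\varepsilon}$, where $0<\varepsilon\leq1/2$. All boundary cohorts remain empty, so for every $\Delta t$
$$
\mu_t=\delta_{2e^t-1},\qquad\mu^n_t=\delta_{(2+\varepsilon)e^t-1}.
$$
Since $\rho_F(\delta_x,\delta_y)=\min\{|x-y|,2\}$, we have $e_x=\varepsilon$ and $\rho_F(\mu_t,\mu^n_t)=e^te_x$. For fixed $t>0$ and $C$, this exceeds $e_x+C\Delta t$ when $\Delta t$ is small.

\subsection{Test Case 2}
The order in $\Delta t$ cannot be improved. Let $b=\beta=1$, $c=0$, $\mu_o=\mu_o^n=\delta_1$ and $t_k=k/K$. At $t=1$ the exact solution is $\delta_2+e^{1-x}\chi_{[0,1]}(x)\,dx$, while the output has an atom at $2$ and at most $K$ other atoms. Let $f$ be the distance to the set of atoms of the output, truncated at $1$. For $r\leq1$ the set $\{x\in[0,1]:f(x)<r\}$ has length at most $2Kr$. Hence, by \eqref{dual},
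$$
\rho_F(\mu_1,\mu^n_1)\geq\int_0^1f(x)\,dx\geq\int_0^{1/(2K)}(1-2Kr)\,dr=\frac{\Delta t}4.
$$

\section{Proofs of well-posedness}\label{Proofs}

The idea of truncating the quotient $\pi^B/m^B$, and the Lipschitz estimate in Step 1, come from the proof of \cite[Theorem 3.1]{GJMU}. A bound of the form $x^B\leq C(t-t_k)$ is obtained there, following \cite{BCS}, by differentiating the quotient. We use a linear barrier instead.

\begin{proofof}{Theorems \ref{exist_EBT} and \ref{exist_sEBT}}
It suffices to treat one step $[t_k,t_{k+1}]$.

\smallskip\noindent\textbf{Step 1: A truncated system.}
Write the equations as $\dot z=F(t,z)$, where $z$ consists of $(x^i,m^i)_{i>B}$ and either $(m^B,\pi^B)$ or $(m^B,x^B)$. Let $D$ be the set where all coordinates are nonnegative and, for EBT, also $\pi^B\leq m^B$. The map $z\mapsto\mu^n$ is locally Lipschitz on $D$. Indeed,
$$
\rho_F(m\delta_x,\tilde m\delta_{\tilde x})\leq|m-\tilde m|+\tilde m|x-\tilde x|,
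$$
and for the boundary cohort of EBT we have $\pi=mx$ and $0\leq x\leq1$ on $D$, so that
$$
\tilde m|x-\tilde x|=|(\tilde m-m)x+\pi-\tilde\pi|\leq|m-\tilde m|+|\pi-\tilde\pi|.
$$
In EBT the quotient $x^B$ enters $F$ only through $\mu^n$. By \eqref{dual} and \eqref{assumptions}, in both schemes $F$ is therefore continuous, locally Lipschitz in $z\in D$ uniformly in $t$, and of at most linear growth.

Let $\hat z$ be obtained from $z$ by taking the positive part of each coordinate and then, for EBT, replacing $\pi^B$ by $\min\{\pi^B,m^B\}$. This is a Lipschitz retraction onto $D$. By the Picard--Lindel\"of theorem, $\dot z=F(t,\hat z)$ has a unique solution on the whole step with the given initial data. It remains to show that this solution, and also every output, stays in $D$.

\smallskip\noindent\textbf{Step 2: Invariance of $D$.}
We use the following fact:
\begin{equation}\label{sign}
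y(t_k)\geq0\ \text{ and }\ \dot y\geq-3L|y|\qquad\Longrightarrow\qquad y\geq0.
\end{equation}
It holds because $e^{-3Lt}y$ is nondecreasing on any interval where $y<0$. Each coordinate of the truncated system satisfies the hypothesis of \eqref{sign}, since $b\geq0$, $R\geq0$ and $0\leq\hat\pi^B\leq\hat m^B$. So all coordinates are nonnegative, which proves Theorem \ref{exist_sEBT}.

For EBT, let $\kappa=3L(t-t_k)\in[0,1]$, $w=\kappa m^B-\pi^B$ and $\hat w=\kappa m^B-\hat\pi^B$. Either $\hat w=w$ or $w<\hat w=(\kappa-1)m^B\leq0$, so $|\hat w|\leq|w|$. Substituting $\hat\pi^B=\kappa m^B-\hat w$ in the truncated form of \eqref{EBT}, we find
$$
\dot w=(3L-b_0-b_1\kappa-c_1\kappa^2)\,m^B+\kappa R+(b_1-c_0+c_1\kappa)\,\hat w\geq-3L|w|.
$$
By \eqref{sign}, $\pi^B\leq\kappa m^B\leq m^B$. Thus $z=\hat z$, and an output exists.

Conversely, any output has $m^B\geq0$ and $R\geq0$. Then \eqref{sign} gives $\pi^B\geq0$, and the same computation without hats gives $w\geq0$. So the output stays in $D$ and solves the truncated system, which proves uniqueness.
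\end{proofof}

\end{document}
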